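\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{xmp}[1][Example]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmk}[1][Remark]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\title{Twisted Euler operator and Simpson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $q$ is a root of unity, a theorem of Gros, Le Stum and Quir\'os identifies quasi-nilpotent $q$-difference modules with quasi-nilpotent Higgs modules.
We give a short and elementary proof, under the same hypotheses and for the same functor.
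A $q$-difference module of this kind is the direct sum of the generalized eigenspaces of the Euler operator $x\partial$, and its Higgs module is the summand with eigenvalue zero.
The argument needs no divided powers, no completion and no Morita theory.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation}

Simpson's correspondence \cite{Sim} between local systems and Higgs bundles has a counterpart in characteristic $p$, due to Ogus and Vologodsky \cite{OV}.
In its local form, it uses a lifting of Frobenius to match quasi-nilpotent connections with quasi-nilpotent Higgs fields.
Gros, Le Stum and Quir\'os obtained the following $q$-deformation in dimension one (theorem 0.2 and corollary 8.9 of \cite{GLQ17}; the terms are defined at the end of this introduction).

\begin{thm}[Gros--Le Stum--Quir\'os] \label{main}
Suppose that the commutative ring $R$ is $q$-divisible of $q$-characteristic $p>0$, that $(A,\sigma)$ is a twisted $R$-algebra having a twisted coordinate $x$ with $\sigma(x)=qx$, and that $F^*:A'\to A$ is a $p$-Frobenius adapted to $\sigma$.
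Then pullback along $F^*$ is an equivalence from $A'$-modules with a quasi-nilpotent Higgs field to $A$-modules with a quasi-nilpotent $\sigma$-derivation.
\end{thm}

Here $p$ need not be prime, neither $x$ nor $q-1$ is assumed to be regular, and the modules are arbitrary.

The proof in \cite{GLQ17} constructs rings of twisted divided powers and a divided Frobenius map between them, whose existence rests on a divisibility property of certain sums of $q$-binomial coefficients.
Duality then gives an Azumaya splitting of the completed twisted Weyl algebra, and Morita equivalence gives the theorem.
The survey \cite{Gro} follows the same route.
For $p$ prime, there are later $p$-adic versions: see \cite{MT}, \cite{GLQ20}, which relies on the divided Frobenius, and \cite{Li}, which compares prismatic and $q$-crystalline sites.

The shortest earlier argument that we know, and the closest to ours, is that of Gros and Le Stum \cite{GL}.
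It is written for $A=\mathbb Z[q][x]$ and $p$ prime, with indications of some variants.
They determine the center of the Weyl algebra, complete along $\partial^p$, define a representation by explicit matrices, prove with Nakayama's lemma that it is an isomorphism, and apply Morita equivalence.
Of these steps we keep only the matrix of $\partial$, which is the definition of the functor (formula \eqref{cycle} below, up to a normalization).

We replace the rest by a direct construction of the inverse functor.
If $\partial$ is a quasi-nilpotent $\sigma$-derivation on $M$, and $M_0$ is the set of elements killed by a power of $x\partial$, we show that
\[
M=M_0\oplus xM_0\oplus\cdots\oplus x^{p-1}M_0
\]
and that $\partial=x^{p-1}\theta$ on $M_0$ for a unique Higgs field $\theta$.
This follows from the relation $\partial x=1+qx\partial$ and the Chinese remainder theorem.

The idea of moving between the eigenspaces of $x\partial$ by means of $x$ and $\partial$ is classical.
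We borrow it from the usual proof of Kashiwara's equivalence (theorem 1.6.1 of \cite{HTT}), and it also underlies the theory of weight modules over generalized Weyl algebras \cite{DGO}.
What we add is the observation that quasi-nilpotence forces a decomposition into generalized eigenspaces over any $R$ as above, and that this is enough for theorem \ref{main}.
None of the results quoted so far is used in our proofs.

\subsection*{Description}

In section \ref{secfrob}, we find a basis of $A$ over $A'$ and write the pullback functor in this basis.
In section \ref{seceuler}, we decompose a module under its Euler operator.
Section \ref{secsimpson} completes the proof of theorem \ref{main} and compares cohomologies.
Section \ref{secaz} is a complement, not needed for the theorem, in which we recover the Azumaya splitting of \cite{GLQ17}.

\subsection*{Notations}

The vocabulary is that of \cite{GLQ17}, and the hypotheses of theorem \ref{main} are in force everywhere.
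We may and do assume that $R\neq0$.

For $m\in\mathbb N$, we write $(m)_q:=1+q+\cdots+q^{m-1}$ and $(m)_q!:=(1)_q\cdots(m)_q$.
That $R$ is \emph{$q$-divisible of $q$-characteristic $p>0$} means that
\[
(p)_q=0\quad\text{and}\quad (i)_q\in R^\times\ \text{for}\ 0<i<p.
\]
Then $q^p=1+(q-1)(p)_q=1$.
Since $(i+j)_q=(i)_q+q^i(j)_q$, the element $(i)_q$ depends only on the class of $i$ in $\mathbb Z/p$, and
\begin{equation}\label{qint}
(i+1)_q=1+q(i)_q,\qquad (i)_q-(j)_q\in R^\times\ \text{if}\ i\not\equiv j \bmod p.
\end{equation}

A \emph{twisted $R$-algebra} is a commutative $R$-algebra $A$ with an $R$-algebra endomorphism $\sigma$.
A \emph{twisted coordinate} $x$ comes with an $R$-linear map $\partial_A:A\to A$ such that
\[
\partial_A(x)=1\quad\text{and}\quad\partial_A(zw)=\partial_A(z)w+\sigma(z)\partial_A(w),
\]
and this is all that we use about it.\footnote{Let $I$ be the kernel of multiplication $A\otimes_RA\to A$, and let $A$ and $\sigma$ act on the left factor. It is part of the definition of a twisted coordinate that $1$ and $\xi:=1\otimes x-x\otimes1$ form a basis of $(A\otimes_RA)/I\sigma(I)$. In this quotient, $1\otimes z=z+\partial_A(z)\xi$ defines $\partial_A$, and the Leibniz rule follows from $(1\otimes z)\xi=\sigma(z)\xi$.}
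As $\sigma(x)=qx$, induction gives $\partial_A(x^i)=(i)_qx^{i-1}$ for $i>0$.

Let $A'$ be the scalar extension of $A$ along a given endomorphism of $R$, and $x':=1\otimes x\in A'$.
A \emph{$p$-Frobenius} is a morphism of $R$-algebras $F^*:A'\to A$ with $F^*(x')=x^p$.
It is \emph{adapted to $\sigma$} if it is finite flat of rank $p$ and $\partial_A\circ F^*=0$.
We view $A$-modules as $A'$-modules through $F^*$.

A \emph{$\sigma$-derivation} on an $A$-module $M$ is an $R$-linear map $\partial:M\to M$ with $\partial(zs)=\partial_A(z)s+\sigma(z)\partial(s)$ for $z\in A$ and $s\in M$.
A \emph{Higgs field} on an $A'$-module is an $A'$-linear endomorphism.
In both cases, morphisms are the linear maps that commute with the given operators.
An endomorphism $v$ is \emph{quasi-nilpotent} if each element is killed by some power of $v$.
If $v$ is quasi-nilpotent and $R$-linear, and $c\in R^\times$, then $c+v$ is bijective: the geometric series for its inverse is a finite sum on each element.

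\section{Frobenius pullback}\label{secfrob}

We begin with the consequences of the assumption that $F^*$ is adapted to $\sigma$.

\begin{lem}\label{basis}
\begin{enumerate}
\item The endomorphism $\sigma$ and all $\sigma$-derivations are $A'$-linear.
\item The $A'$-module $A$ is free on $1,x,\ldots,x^{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z\in F^*(A')$, then $\partial_A(z)=0$ and therefore $\sigma(z)=\partial_A(zx)=\partial_A(xz)=z$.
The first assertion follows.

The second one may be checked after localizing at a maximal ideal $\mathfrak m$ of $A'$.
A finite flat module over a local ring is free (theorem 7.10 of \cite{Mat}), so $A_{\mathfrak m}$ is free of rank $p$.
It is thus enough to show that $1,x,\ldots,x^{p-1}$ are linearly independent over $A'/\mathfrak m$ in the nonzero ring $A/\mathfrak mA$.
By the first assertion, $\partial_A$ acts linearly on this ring.
Applying $\partial_A^d$ to a relation $c_0+\cdots+c_dx^d=0$ with $d<p$ gives $(d)_q!\,c_d=0$, whence $c_d=0$.
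\end{proof}

The functor in theorem \ref{main} is the following (see the last remark of \cite{GLQ17}).

\begin{dfn}
The \emph{Frobenius pullback} of an $A'$-module $H$ with a Higgs field $\theta$ is the $A$-module $A\otimes_{A'}H$ with the $\sigma$-derivation
\begin{equation}\label{pull}
\partial(z\otimes s):=\partial_A(z)\otimes s+\sigma(z)x^{p-1}\otimes\theta(s).
\end{equation}
\end{dfn}

This is well defined because $\partial_A$ and $\sigma$ are $A'$-linear, and the Leibniz rule is inherited from $\partial_A$.
By lemma \ref{basis}, $A\otimes_{A'}H$ is the direct sum of the $p$ copies $x^i\otimes H$ of $H$, for $0\le i<p$, and $\partial$ moves through them cyclically:
\begin{equation}\label{cycle}
\partial(1\otimes s)=x^{p-1}\otimes\theta(s),\qquad
\partial(x^i\otimes s)=x^{i-1}\otimes\bigl((i)_q+q^ix'\theta\bigr)(s)\quad(0<i<p).
\end{equation}
The $p$ endomorphisms of $H$ that occur here commute, and a full turn of the cycle uses each of them once.
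Therefore, for any Higgs field $\theta$,
\begin{equation}\label{curv}
\partial^p=\mathrm{Id}_A\otimes\theta\,u(x'\theta),\quad\text{where}\quad u(T):=\prod_{i=1}^{p-1}\bigl((i)_q+q^iT\bigr).
\end{equation}

\begin{xmp}
If $q=1$, then $u(T)=T^{p-1}-1$ and we find the familiar $p$-curvature $(x')^{p-1}\theta^p-\theta$.
If $p=2$, then $q=-1$ and we find $\theta-x'\theta^2$.
\end{xmp}

\section{Twisted Euler operator}\label{seceuler}

In this section, $M$ is an $A$-module with a quasi-nilpotent $\sigma$-derivation $\partial$.
We also write $x$ for multiplication by $x$, so that $\partial x=1+qx\partial$ in $\mathrm{End}_{A'}(M)$.

\begin{dfn}
The \emph{twisted Euler operator} of $M$ is $x\partial$.
For $i\in\mathbb Z/p$, we set
\[
E_i:=x\partial-(i)_q\quad\text{and}\quad M_i:=\bigcup_{N\geq1}\ker E_i^N.
\]
\end{dfn}

Each $M_i$ is an $A'$-submodule of $M$.
Since $(i)_q=1+q(i-1)_q$, we have
\begin{equation}\label{two}
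x\partial=(i)_q+E_i\quad\text{and}\quad\partial x=(i)_q+qE_{i-1}.
\end{equation}
Computing each of $x\partial x$ and $\partial x\partial$ in two ways, we obtain
\begin{equation}\label{shift}
E_ix=qxE_{i-1}\quad\text{and}\quad\partial E_i=qE_{i-1}\partial.
\end{equation}
As $q$ is invertible, it follows that $xM_{i-1}\subset M_i$ and $\partial M_i\subset M_{i-1}$ for all $i\in\mathbb Z/p$.

\begin{prop}\label{weights}
We have $M=M_0\oplus\cdots\oplus M_{p-1}$.
Moreover, for $0<i<p$, the maps $x:M_{i-1}\to M_i$ and $\partial:M_i\to M_{i-1}$ are bijective.
\end{prop}

\begin{proof}
By \eqref{shift}, we have $\partial^nE_n=q^nE_0\partial^n=q^nx\partial^{n+1}$.
Hence, by induction on $n$,
\[
E_0E_1\cdots E_{n-1}=q^{\frac{n(n-1)}2}x^n\partial^n.
\]
Take $n=Np$.
Since $\partial$ is quasi-nilpotent, we see that $M$ is the increasing union of the kernels of the operators $(E_0\cdots E_{p-1})^N$.
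By \eqref{qint}, the polynomials $T-(i)_q$ for $0\le i<p$ generate pairwise comaximal ideals of $R[T]$, and so do their $N$th powers.
Letting $T$ act as $x\partial$, the Chinese remainder theorem gives
\[
\ker(E_0\cdots E_{p-1})^N=\ker E_0^N\oplus\cdots\oplus\ker E_{p-1}^N.
\]
The first assertion follows by taking the union over $N$.

If $0<i<p$, then \eqref{two} writes both $x\partial$ on $M_i$ and $\partial x$ on $M_{i-1}$ as the unit $(i)_q$ plus a quasi-nilpotent endomorphism.
Both composites are therefore bijective, and this implies the second assertion.
\end{proof}

In particular, $x^{p-1}:M_0\to M_{p-1}$ is bijective.
Since $\partial$ also sends $M_0$ into $M_{p-1}$, and both maps are $A'$-linear, there is a unique Higgs field $\theta_M$ on $M_0$ such that
\begin{equation}\label{higgs}
\forall s\in M_0,\quad\partial(s)=x^{p-1}\theta_M(s).
\end{equation}
The pair $(M_0,\theta_M)$ is functorial in $M$, because morphisms commute with $x$ and $\partial$.

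\section{Twisted Simpson correspondence}\label{secsimpson}

We can now prove theorem \ref{main}, with an explicit inverse.

\begin{thm}\label{precise}
The functors $(H,\theta)\mapsto(A\otimes_{A'}H,\partial)$ and $(M,\partial)\mapsto(M_0,\theta_M)$ are quasi-inverse equivalences between $A'$-modules with a quasi-nilpotent Higgs field and $A$-modules with a quasi-nilpotent $\sigma$-derivation.
\end{thm}

\begin{proof}
Let $\theta$ be a quasi-nilpotent Higgs field on $H$, and $M:=A\otimes_{A'}H$.
Then $\partial$ is quasi-nilpotent by \eqref{curv}.
Since $x\partial(1\otimes s)=1\otimes x'\theta(s)$, we have $1\otimes H\subset M_0$, and hence $x^i\otimes H\subset M_i$ for $0\le i<p$.
But $M$ is the direct sum of the $x^i\otimes H$ as well as of the $M_i$, so these inclusions are equalities.
Thus $s\mapsto1\otimes s$ is a natural isomorphism $H\simeq M_0$.
It carries $\theta$ to $\theta_M$ by \eqref{cycle} and \eqref{higgs}.

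Conversely, let $\partial$ be a quasi-nilpotent $\sigma$-derivation on an $A$-module $M$, and consider the natural $A$-linear map
\[
A\otimes_{A'}M_0\to M,\quad z\otimes s\mapsto zs.
\]
By proposition \ref{weights}, it sends $x^i\otimes M_0$ bijectively onto $M_i$ for $0\le i<p$, and it is therefore bijective.
By \eqref{higgs}, we have $\partial(zs)=\partial_A(z)s+\sigma(z)x^{p-1}\theta_M(s)$ for $s\in M_0$, so this map identifies $M$ with the Frobenius pullback of $(M_0,\theta_M)$.

It remains to see that $\theta_M$ is quasi-nilpotent.
On $M_0$, the operator $x'\theta_M=x\partial$ is quasi-nilpotent by definition.
Each factor $(i)_q+q^ix'\theta_M$ of $u(x'\theta_M)$ is thus bijective.
By \eqref{curv}, we have $\partial^{pN}=u(x'\theta_M)^N\theta_M^N$ on $M_0$, so $\partial^{pN}(s)=0$ implies $\theta_M^N(s)=0$.
\end{proof}

The correspondence is known to respect cohomology (see \cite{Gro}).
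This too can be read off the decomposition, as in the usual computation of the Cartier isomorphism.

\begin{cor}
If $(M,\partial)$ corresponds to $(H,\theta)$, then the complex of $A'$-modules $[M\xrightarrow{\partial}M]$ is the direct sum of $[H\xrightarrow{\theta}H]$ and a contractible complex.
\end{cor}

\begin{proof}
It is the direct sum of the complexes $[M_i\xrightarrow{\partial}M_{i-1}]$ for $i\in\mathbb Z/p$.
For $i=0$, this is isomorphic to $[H\xrightarrow{\theta}H]$ by \eqref{higgs}.
For $i\neq0$, the differential is bijective by proposition \ref{weights}.
\end{proof}

\begin{rmk}
By \eqref{curv}, $\partial^p=0$ if and only if $\theta_M=0$, and then $M_0=\ker\partial$.
For $q=1$, this special case of the theorem is Cartier descent in dimension one (theorem 5.1 of \cite{Kat}).
\end{rmk}

\section{Azumaya splitting}\label{secaz}

The splitting from which theorem \ref{main} is derived in \cite{GLQ17} is of independent interest.
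We show here that it does not require divided powers either: with lemma \ref{basis} and formula \eqref{curv} at hand, the method of proposition 4.1 of \cite{GL} applies in general.

Let $\mathrm D$ be the \emph{twisted Weyl algebra}: the free left $A$-module on the powers of a symbol $\partial$, with the rule $\partial z=\sigma(z)\partial+\partial_A(z)$.
A $\mathrm D$-module is an $A$-module with a $\sigma$-derivation.
By induction, $\partial^nx=q^nx\partial^n+(n)_q\partial^{n-1}$ for $n>0$, so $\partial^p$ commutes with $x$.
It then follows from lemma \ref{basis} that the polynomial ring $A'[\partial^p]$ is central in $\mathrm D$, and that the $x^i\partial^j$ for $0\le i,j<p$ form a basis of $\mathrm D$ over it.
They also form a basis of the $\partial^p$-adic completion $\widehat{\mathrm D}$ over $A'[[\partial^p]]$.

Now let $\theta$ be an indeterminate.
Multiplication by $\theta$ is a Higgs field on $A'[[\theta]]$, so its Frobenius pullback $A[[\theta]]$ is a $\mathrm D$-module.

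\begin{prop}
This action extends to an isomorphism of rings
\[
\widehat{\mathrm D}\simeq\mathrm{End}_{A'[[\theta]]}(A[[\theta]]).
\]
The center of $\mathrm D$ is $A'[\partial^p]$, and the centralizer of $A$ in $\mathrm D$ is $A[\partial^p]$.
\end{prop}

\begin{proof}
By \eqref{curv}, $\partial^p$ acts as $\theta\,u(x'\theta)$, so the action extends to $\widehat{\mathrm D}$ by continuity.
Since $u(0)=(p-1)_q!$ is invertible, it induces isomorphisms $A'[[\partial^p]]\simeq A'[[\theta]]$ and $A[[\partial^p]]\simeq A[[\theta]]$.
Through the first of these, our map is a linear map between free modules of rank $p^2$.
Its determinant is invertible as soon as the map is surjective modulo $\theta$.

Modulo $\theta$, we get the action of $\mathrm D$ on $A$ through $\partial_A$.
By $A'$-linearity, $\partial_A^{p-1}(x^m)=0$ unless $m\equiv-1\bmod p$.
Thus, for $0\le i,j,k<p$, the operator $x^i\partial^{p-1}x^{p-1-j}$ sends $x^k$ to $(p-1)_q!\,x^i$ if $k=j$, and to $0$ otherwise.
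These operators span $\mathrm{End}_{A'}(A)$, which proves the first assertion.

In $\mathrm{End}_{A'[[\theta]]}(A[[\theta]])$, the center is $A'[[\theta]]$ and the centralizer of $A$ is $A[[\theta]]$.
In $\widehat{\mathrm D}$, they are therefore $A'[[\partial^p]]$ and $A[[\partial^p]]$.
We conclude by intersecting with the dense subring $\mathrm D$.
\end{proof}

\begin{rmk}
If the indeterminate $\theta$ is renamed $\partial^p$, this is the isomorphism of theorem 8.7 of \cite{GLQ17}.
Indeed, both maps are continuous $A$-linear ring homomorphisms, and \eqref{cycle} is the matrix of $\partial$ displayed after that theorem.
\end{rmk}

\end{document}
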